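\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\title{A Thin Three-Dimensional Plate with Free Edges:\\ Long-time Existence and the von K\'arm\'an Limit for Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
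We study a plate of thickness $h$ governed by the undamped equations of three-dimensional nonlinear elasticity, in the {\em von K\'arm\'an regime} of deflections comparable to $h$. Bending takes place on the time scale $h^{-1}$. Abels, Mora and M\"uller showed that classical solutions survive on this scale when the plate is laterally periodic and the rescaled load and prepared data are small.

We remove both the smallness and the periodicity. For a plate of any smooth shape with rounded free edges, or a periodic plate, and for normal loads and prepared data of any size, the solution exists for a time at least $h^{-1}|\log h|^{c}$. Its deflection and stress converge strongly to those of the dynamic von K\'arm\'an plate. Conversely, every finite energy von K\'arm\'an motion is a limit of classical three-dimensional motions.
\\[.3cm]
{\bf Key terms}: nonlinear elastodynamics, von K\'arm\'an plate, dimension reduction, free edges, lifespan, Korn inequality
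\end{abstract}

\section{Introduction}
The von K\'arm\'an equations are the standard model for plates whose deflection is comparable to their thickness, and their dynamics are well understood for data of any size \cite{CL}. Their status as an approximation of three-dimensional elastodynamics is less secure. The three-dimensional equations are quasilinear and hyperbolic, and their solutions may form shocks. During one bending oscillation of a plate of thickness $h$, an elastic wave crosses the thickness about $h^{-2}$ times. A justification of the plate model for classical solutions must therefore show that they {\em exist} for that long.

This was done in \cite{AMM1} for periodic plates and small rescaled data. The smallness makes the von K\'arm\'an nonlinearity a perturbation of linear bending, whereas the model is meant for motions in which stretching and bending are equally important.

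{\em The aim of this paper is to justify the dynamic von K\'arm\'an model without any smallness assumption, and for plates that have an edge.}

\subsection{Model under consideration}
Write $x=(x',x_3)$. The midplane $\om$ is either a flat torus or a bounded, connected, smooth domain of $\R^2$. In the first case put $\Om_h=\om\times(-\frac h2,\frac h2)$ and $\om_h=\om$. In the second, fix an edge profile: an open convex set $\mathcal O$ with smooth boundary, symmetric about the first axis, with
$[1,\infty)\times(-\frac12,\frac12)\subset\mathcal O\subset(0,\infty)\times(-\frac12,\frac12)$.
With $d=\operatorname{dist}(\cdot,\partial\om)$, put
\[
\Om_h=\{x: x'\in\om,\ (d(x')/h,\,x_3/h)\in\mathcal O\},\qquad \om_h=\{x'\in\om: d>h\}.
\]
Thus $\Om_h$ is smooth for small $h$, and has thickness exactly $h$ above $\om_h$.

The stored energy $W$ is frame indifferent and smooth near $I$, so that $W(F)=\widehat W(\frac12(F^TF-I))$. We assume that $\widehat W(0)=0$, $D\widehat W(0)=0$, and that $\bC=D^2\widehat W(0)$ is positive definite on symmetric matrices. No material symmetry is required. In physical time $s$, the deformation $y$ obeys
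\begin{equation}\label{phys}
y_{ss}=\dv DW(\nabla y)+h^3f(hs,x')e_3\ \text{ in }\Om_h,\qquad DW(\nabla y)n=0\ \text{ on }\partial\Om_h .
\end{equation}
Set $t=hs$, $y=x+hv$ and $e(v)=\sym\nabla v$. The scaled gradient, strain and stress are
\[
P=\nabla v,\qquad G=h^{-1}e(v)+\tfrac12P^TP,\qquad S=h^{-2}D\widehat W(h^2G).
\]
Then \eqref{phys} becomes
\begin{equation}\label{3d}
v_{tt}=\dv\big((h^{-1}I+P)S\big)+fe_3\ \text{ in }\Om_h,\qquad (I+hP)Sn=0\ \text{ on }\partial\Om_h .
\end{equation}

\subsection{The plate model}
Let $\Phi''$ be the upper left $2\times2$ block of a $3\times3$ matrix $\Phi$. We pad planar vectors and matrices with zeros when needed. The plane stress tensor $\bC_2$ is defined by $\bC_2^{-1}\Xi=(\bC^{-1}\Xi)''$ for symmetric $\Xi\in\R^{2\times2}$. For $\Phi\in L^2(\om;\R^{2\times2}_{\rm sym})$ put $\cT\Phi=\bC_2(\Phi+e(\psi))$, where $\psi\in H^1(\om;\R^2)$ solves the planar traction problem
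\begin{equation}\label{T}
(\cT\Phi,e(\tilde\psi))_\om=0\quad\text{for all }\tilde\psi\in H^1(\om;\R^2).
\end{equation}
Here $(\cdot,\cdot)_\om$ and $\|\cdot\|_\om$ refer to $L^2(\om)$. The operator $\cT$ is bounded and self-adjoint on $L^2$. By elliptic regularity \cite{ADN}, it is bounded on $W^{1,r}$, uniformly for $\frac43\le r\le2$, and one may take $\|\psi\|_{H^2}\le C\|\Phi\|_{H^1}$.

The membrane stress of a deflection $w$ is $N(w)=\frac12\cT(\nabla w\otimes\nabla w)$. The von K\'arm\'an equation, with free edges or periodic conditions, reads
\begin{equation}\label{vk}
\frac{d}{dt}(w_t,z)_\om+\tfrac1{12}(\bC_2\nabla^2w,\nabla^2z)_\om+(N(w),\nabla w\otimes\nabla z)_\om=(f,z)_\om\quad\text{for all } z\in H^2(\om).
\end{equation}
The three-dimensional stress that it predicts is $S[w]=N(w)-\frac{x_3}{h}\bC_2\nabla^2w$.

\subsection{Definitions of norms and solutions}
All norms on $\Om_h$ are taken with respect to $h^{-1}dx$, and $(\cdot,\cdot)$, $\|\cdot\|$ refer to $L^2(\Om_h)$. We write $g^{(j)}=\partial_t^jg$ and, at each fixed time,
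\[
\|g\|_m=\sum_{|\beta|\le m}h^{|\beta|}\|\partial_x^\beta g\|,\qquad
[g]_m=\sum_{j\le m}\|g^{(j)}\|_{m-j},\qquad
\cM=\sum_{j\le4}\|v^{(j)}\|+[h^{-1}e(v)]_3 .
\]
The small constant $\delta$ below is independent of $h$ and is fixed in Theorem \ref{koch}.

\begin{definition}[Solutions]
A classical solution of \eqref{3d} on $[0,T]$ is a solution
$v\in\bigcap_{j=0}^4C^j([0,T];H^{4-j}(\Om_h))$ with $h\|\nabla v\|_{L^\infty}<\delta$.
A finite energy solution of \eqref{vk} is a solution, in the sense of distributions in $t$, for which $(w,w_t)$ is weakly continuous in $H^2(\om)\times L^2(\om)$.
\end{definition}

\begin{definition}[Prepared data]
Let $(v(0),v_t(0))\in H^4\times H^3$ with $h\|\nabla v(0)\|_{L^\infty}<\delta$, and compute $v^{(j)}(0)$, $j=2,3,4$, from the equation. The data are compatible if the boundary condition and its first two time derivatives hold at $t=0$. They are $R$-prepared if, in addition, $\cM(0)\le R$.
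\end{definition}

For example, if $f$ vanishes near $t=0$, the undeformed state of rest is $R$-prepared for every $R$ and $h$, however large the load becomes later.

\section{Main results}
Throughout this section $f\in C^\infty([0,T]\times\overline\om)$. We begin with existence.

\begin{theorem}[Long-time existence]\label{main}
There is $K$, depending only on $W,\om,\mathcal O$, with the following property. Let $R,T>0$ and $\Lambda=2+R+T+\|f\|_{C^3}$. If $0<h\le\exp(-\Lambda^K)$, then for all $R$-prepared data \eqref{3d} has a unique classical solution on $[0,T]$, and
\[
\sup_{[0,T]}\cM\le\exp(\Lambda^K).
\]
\end{theorem}

For fixed $R$ and a load bounded in $C^3([0,\infty)\times\overline\om)$, the physical lifespan is thus at least $\frac12h^{-1}|\log h|^{1/K}$ when $h$ is small. To compare the two models, put
\[
\mathcal D_h(v,w)=\sup_{[0,T]}\Big(\|v_3-w\|_{H^1(\Om_h)}+\|\partial_t(v_3-w)\|+\|S-S[w]\|\Big).
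\]

\begin{theorem}[Strong convergence]\label{conv}
Fix $R,T,f$. Let $v^h$ be the solutions given by Theorem \ref{main} for a family of $R$-prepared data, and suppose that $\|v^h_3(0)-w_0\|+\|\partial_tv_3^h(0)-w_1\|\to0$ as $h\to0$, where $w_0,w_1\in L^2(\om)$. Then $w_0\in H^2(\om)$ and $\mathcal D_h(v^h,w)\to0$, where $w$ is the finite energy solution of \eqref{vk} with data $(w_0,w_1)$.
\end{theorem}

The last result shows that the preparation excludes no plate motion.

\begin{theorem}[Every plate motion is attained]\label{all}
Let $w$ be any finite energy solution of \eqref{vk} on $[0,T]$. For all small $h$ there is a classical solution $v^h$ of \eqref{3d} on $[0,T]$, with the same load $f$, such that $\mathcal D_h(v^h,w)\to0$.
\end{theorem}

\begin{remark}[Scope]
Some hypothesis beyond an energy bound is necessary. In an isotropic material with $\partial^3_{F_{33}}W(I)\ne0$, a plane simple wave of strain $h^2$ and width $h^4$, travelling across a periodic plate, forms a shock in physical time $O(h^2)$. We do not claim that our preparation is the weakest possible. Sharp or clamped edges, where classical regularity generally fails, and in-plane loads are not treated.
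\end{remark}

\section{Earlier Work and Its Relation to This Analysis}
\subsection{Derivations of plate theories}
In statics, the von K\'arm\'an equations were obtained by formal expansion in \cite{Ci} and by $\Gamma$-convergence in \cite{FJM}. Convergence of equilibria is proved in \cite{MP}, and \cite{Mo} constructs three-dimensional equilibria near small periodic plate solutions.

For dynamics, the closest works are those of Abels, Mora and M\"uller. In \cite{AMM2} they show that three-dimensional weak solutions with suitable energy bounds converge to von K\'arm\'an solutions. The existence of these weak solutions is a hypothesis there. In \cite{AMM1} they construct classical solutions on the time scale $h^{-1}$ for periodic plates and well-prepared data. Their data may be large in the scalings that lead to the linear plate equation, but must be small in the von K\'arm\'an scaling. Rods are treated by the same method in \cite{AA}. We know of no earlier existence theorem for \eqref{3d} on this time scale with large data, or with a lateral boundary. Like \cite{AMM1}, we start from Koch's local theory \cite{Ko}.

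\subsection{The von K\'arm\'an evolution}
For the plate equations themselves, global classical solutions are constructed in \cite{KS}, and uniqueness of finite energy solutions is proved in \cite{FHLT,BC}; see also \cite{CL}. The Appendix contains a short proof of the version we need. Our use of logarithmic inequalities follows Yudovich \cite{Yu} and Brezis and Gallou\"et \cite{BG}.

\subsection{Goals and difficulties}
For large data the second variation of the elastic energy need not be positive, since the plate may be compressed. Moreover, the energy of $v_t$ is driven by the cubic term $(S_t,P_t^TP_t)$. Direct interpolation bounds this term by the power $5/4$ of that energy, which gives only a short time of existence. We show that, against the fields that matter, $S$ can be replaced by the nonlocal, quasi-static membrane stress (Lemma \ref{membrane}). The loss is then only logarithmic.

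An edge raises a second difficulty. The tangential derivatives used in \cite{AMM1} are no longer available, and boundary layers are expected. We differentiate only in time and keep the nonlinear traction condition inside the variational form. Spatial regularity is recovered only at scale $h$, so no boundary layer has to be constructed.

\section{Estimates in Thin Domains}
From now on $h$ is small, and $C$ depends only on $W,\om,\mathcal O$.

\subsection{Sobolev and Korn inequalities}
Cover $\overline\om$, with bounded overlap, by sets $D_i$ of size comparable to $h$. Away from the edge these are squares in $\om_h$. Along the edge they are rectangles $\{0\le d<10h\}\times\{\text{arc}\}$ in boundary normal coordinates. The {\em cells} are $Q_i=\Om_h\cap(D_i\times\R)$. Choose the cover and a subordinate partition of unity $\chi_i(x')$ so that $|\partial^\beta\chi_i|\le C_\beta h^{-|\beta|}$, and so that $|Q_i\cap Q_k|\ge h^3/C$ whenever the supports of $\chi_i$ and $\chi_k$ meet.

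The sets $h^{-1}Q_i$ are uniformly Lipschitz, and $h^{-1}\Om_h$ and $\om_h$ are uniformly smooth. A fixed fraction of every cell lies above $\om_h$. The Poincar\'e inequalities on the cells and on $\om_h$ therefore give the one on $\Om_h$ with a uniform constant. Sobolev's inequality on $h^{-1}\Om_h$ gives
\[
\|g\|_{L^\infty}\le Ch^{-1}\|g\|_2,\qquad \|g\|_{L^4}\le Ch^{-1/2}\|g\|_1 .
\]
Hence, by H\"older's inequality, for $a,b,c\le3$ with $a+b+c\le7$,
\begin{equation}\label{prod}
[g_1g_2]_3\le Ch^{-1}[g_1]_3[g_2]_3,\qquad
\|g_1^{(a)}g_2^{(b)}g_3^{(c)}\|_{L^1}\le Ch^{-1}[g_1]_3[g_2]_3[g_3]_3 .
\end{equation}
Likewise $[\Psi(g)]_3\le C[g]_3$ if $\Psi$ is a fixed smooth function, $\Psi(0)=0$, and $h^{-1}[g]_3$ is small. On $\om$ we use the Sobolev inequality in the form
\begin{equation}\label{sob}
\|g\|_{L^q(\om)}\le C\sqrt q\,\|g\|_{W^{1,2q/(q+2)}(\om)}\le C\sqrt q\,\|g\|_{H^1(\om)},\qquad q\ge4 .
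\end{equation}

Split $v=(v',v_3)$ as $v_++v_-$, where $v_+'$ and $(v_-)_3$ are even in $x_3$, while $v'_-$ and $(v_+)_3$ are odd. This splitting is orthogonal both for $\|v\|$ and for $\|e(v)\|$. Let $\varrho$ be the $L^2(\Om_h)$ projection of $v$ onto the infinitesimal rigid motions of the midplane (on the torus, the horizontal translations). Put
\[
\Theta=\nabla\varrho,\qquad \kappa(v)=h^{-1}\|e(v_-)\|+\|v\|.
\]
The next lemma is a form of the thin-domain Korn inequality \cite{KV,FJM} and of its interpolated version \cite{GH}.

\begin{lemma}\label{korn}
There is a linear map $H^1(\Om_h;\R^3)\ni v\mapsto p\in C^\infty(\overline\om;\R^2)$ such that, with $B=e_3\otimes p-p\otimes e_3$,
\begin{gather}
\|v_+-\varrho\|_{H^1}+\|\nabla v_--B\|\le C\|e(v)\|,\qquad |\Theta|\le C\|v\|,\label{k1}\\
h^{|\beta|}\|\partial^\beta p\|_{H^1(\om)}\le C_\beta\kappa(v),\qquad
\|p\|_\om\le C\big(\|v\|^{1/2}\kappa(v)^{1/2}+h\kappa(v)\big).\label{k2}
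\end{gather}
\end{lemma}
\begin{proof}
For a field $u$, let $Z_i$ be the mean of the skew part of $\nabla u$ over $Q_i$, and put $Z(u)=\sum\chi_iZ_i$. Korn's inequality on the cells bounds $\nabla u-Z_i$, and hence $Z_i-Z_k$ for neighboring cells. Summing,
\begin{equation}\label{Z}
\|\nabla u-Z(u)\|\le C\|e(u)\|,\qquad h^{|\beta|}\|\partial^\beta Z(u)\|_\om\le C_\beta\|e(u)\|\quad(|\beta|\ge1).
\end{equation}
Below, a bar denotes the thickness average above $\om_h$.

By parity, $Z(v_-)$ has the form $B$. This defines $p$, and gives $\|p-\nabla\bar v_3\|_{L^2(\om_h)}\le Ch\kappa(v)$. For $Ch\le\ell\le\ell_0$, with $\ell_0$ fixed, cover $\om$ with bounded overlap by uniformly Lipschitz sets of size $\ell$, each containing a disc of comparable size in $\om_h$. Average $p$ against a smooth bump on each disc, integrate $\nabla\bar v_3$ by parts, and apply Poincar\'e's inequality. This gives
\[
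\|p\|_\om\le C\big(\ell\|\nabla p\|_\om+\ell^{-1}\|v\|+h\kappa(v)\big)\le C\big(\ell\kappa(v)+\ell^{-1}\|v\|\big).
\]
Taking $\ell=\max\{Ch,\ell_0(\|v\|/\kappa(v))^{1/2}\}$ and using \eqref{Z}, we obtain \eqref{k2}.

The planar Korn inequality on $\om_h$ gives a rigid motion $\varrho_0$ of the midplane for which $u=v_+-\varrho_0$ satisfies $\|\bar u'\|_{H^1(\om_h)}\le C\|e(v)\|$. By parity, $\bar u_3=0$ and $Z(u)$ has only in-plane entries. Thus \eqref{Z} bounds $Z(u)$ by $C\|e(v)\|$, first in $L^2(\om_h)$ and then in $L^2(\om)$. Hence $\|u\|_{H^1}\le C\|e(v)\|$. Norms on rigid motions are uniformly equivalent, so $\varrho_0$ may be replaced by $\varrho$, and \eqref{k1} follows.
\end{proof}

We put $A=B+\Theta$. This skew matrix field does not depend on $x_3$, and
\begin{equation}\label{block}
(A^TA)''=p\otimes p+\Theta_{12}^2I .
\end{equation}
The last term is orthogonal to the range of $\cT$. Indeed, it vanishes on the torus, and otherwise $I=e(x')$.

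\subsection{The bootstrap assumption}\label{boot}
Until the end of Section \ref{long}, $v$ is a classical solution on $[0,T_0]\subset[0,T]$ with
\begin{equation}\label{bs}
\cM(t)\le M\quad\text{on }[0,T_0],
\end{equation}
where $M\ge\Lambda$ will be chosen at the end. For $L\ge2$, the symbol $C_L$ denotes a power of $L$ whose exponent depends only on $W,\om,\mathcal O$. The symbol $\eps$ denotes any quantity bounded by $C_Mh^{1/4}$. Only finitely many of these occur. We may therefore fix $K_0$ so that all of them are at most $1$, and all smallness conditions used below hold, when
\begin{equation}\label{hsmall}
h\le M^{-K_0}.
\end{equation}
We assume \eqref{hsmall}. For $0\le j\le3$, put
\[
X_j^2=\|v^{(j+1)}\|^2+(\bC G^{(j)},G^{(j)}),\qquad \kappa_j=\kappa(v^{(j)}),\qquad \bC_h=D^2\widehat W(h^2G).
\]

\begin{lemma}\label{red}
We have $[A^TA]_3\le C\sum_{j\le3}\kappa_j^2$ and
\begin{gather*}
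[P]_3+[G]_3+[S]_3\le C_M,\qquad [P-A]_3\le C_Mh,\qquad \|P\|_{L^\infty}+\sum_{j\le3}\|A^{(j)}\|_{L^\infty}\le C_Mh^{-1/2},\\
[P^TP-A^TA]_3+[S-\bC G]_3+h[PS]_3\le C_Mh^{1/2},\qquad [\bC_h-\bC]_3\le C_Mh^2 .
\end{gather*}
\end{lemma}
\begin{proof}
By Lemma \ref{korn}, each $h^{|\beta|}\partial^\beta A^{(j)}$ is bounded by $C_\beta\kappa_j$ in $H^1(\om)\subset L^4(\om)$. This gives the first claim. By the inequality $\|g\|_{L^\infty(\om)}^2\le C\|g\|_\om\|g\|_{H^2(\om)}$, the same functions are bounded by $C_Mh^{-1/2}$ in $L^\infty$.

Second derivatives of $v$ are linear combinations of first derivatives of $e(v)$, so $[\nabla P]_2\le CM$. With \eqref{k1}, this gives $[P-A]_3\le C_Mh$ and the bounds on $P$. Using \eqref{prod} for the factor $P-A$, we find
\[
[Ag]_3+[Pg]_3\le C_Mh^{-1/2}[g]_3 .
\]
The bounds on $P^TP-A^TA$ and $G$ follow. Finally, $\bC_h-\bC=\Psi_1(h^2G)$ and $S-\bC G=\Psi_2(h^2G)G$, with $\Psi_i$ smooth and vanishing at $0$. This gives the remaining bounds.
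\end{proof}

\begin{lemma}[Regularity at scale $h$]\label{ell}
$\displaystyle \cM\le \|v\|+C\sum_{j\le3}(X_j+\kappa_j^2)+\eps$.
\end{lemma}
\begin{proof}
Write $(I+hP)S=\sigma+\cR$ with $\sigma=h^{-1}\bC e(v)$. By Lemma \ref{red},
\[
[\cR]_3+\sum_{j\le3}\|\sigma^{(j)}\|\le C\sum_{j\le3}(X_j+\kappa_j^2)+\eps .
\]
Also $\dv(\sigma+\cR)=h(v_{tt}-fe_3)$ and $(\sigma+\cR)n=0$. Differentiate $j$ times in $t$, dilate by $h^{-1}$, and apply the local $H^{m+1}$ estimates for the linear traction problem \cite{ADN}, with $1\le m\le3-j$. On each cell we first subtract a rigid motion, so that Korn's inequality bounds the lower order term by $\sigma^{(j)}$. Summing over the cells,
\[
[\sigma]_3\le C\Big(\sum_{j\le3}\|\sigma^{(j)}\|+[\cR]_3+h^2[v_{tt}-fe_3]_2\Big).
\]
The last term is $\eps$, because $[v_{tt}]_2\le C(\cM+h[P]_3)$.
\end{proof}

\section{Energy Identities and Long-time Existence}\label{long}
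This section proves Theorem \ref{main}. For $j\le3$ and all $\varphi\in H^1(\Om_h;\R^3)$, equation \eqref{3d} gives
\begin{equation}\label{weak}
\frac{d}{dt}(v^{(j+1)},\varphi)+(S^{(j)},h^{-1}e(\varphi))+((PS)^{(j)},\nabla\varphi)=(f^{(j)},\varphi_3).
\end{equation}

\subsection{The membrane stress is quasi-static}
\begin{lemma}\label{membrane}
For $j=0,1$ and every $\Phi=\Phi(x')\in H^{1/2}(\om;\R^{3\times3}_{\rm sym})$,
\[
\Big|(S^{(j)},\Phi)-\tfrac12\big(\cT(p\otimes p)^{(j)},\Phi''\big)_\om\Big|\le C_Mh^{1/4}\|\Phi\|_{H^{1/2}(\om)} .
\]
\end{lemma}
\begin{proof}
The left side is at most $C_M\|\Phi\|_\om$. By interpolation, it suffices to bound it by $C_Mh^{1/2}$ when $\|\Phi\|_{H^1}\le1$. Write $\approx$ for equality up to such an error.

Let $\Xi=\cT\Phi''=\bC_2(\Phi''+e(\psi))$. The in-plane block of $\bC^{-1}\Xi$ is $\Phi''+e(\psi)$. Hence there is $\zeta:\om\to\R^3$ with
\[
\bC^{-1}\Xi-\Phi=e(\psi)+\sym(\zeta\otimes e_3),\qquad \|\Xi\|_{H^1}+\|\psi\|_{H^2}+\|\zeta\|_{H^1}\le C .
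\]
Take $\varphi=h\psi+hx_3\zeta$ in \eqref{weak}. Then $\|\varphi\|_{H^1}\le Ch$, and $h^{-1}e(\varphi)$ differs from $\bC^{-1}\Xi-\Phi$ by $O(h)$ in $L^2$. By Lemma \ref{red},
\begin{equation}\label{chain}
(S^{(j)},\Phi)\approx(S^{(j)},\bC^{-1}\Xi)\approx(G^{(j)},\Xi)\approx(h^{-1}e(v^{(j)}),\Xi)+\tfrac12((A^TA)^{(j)},\Xi).
\end{equation}
The trace inequality gives $\|\Xi\|_{L^2(\om\setminus\om_h)}\le Ch^{1/2}$, so the edge region is negligible in the last two terms.

Let $u=h^{-1}(v_+-\varrho)^{(j)}$. By \eqref{k1}, $\|u\|_{H^1}\le CM$. Extend $\bar u'$ from $\om_h$ to $\tilde u\in H^1(\om)$ with a comparable norm. Parity and \eqref{T} give
\[
(h^{-1}e(v^{(j)}),\Xi)=(e(u),\Xi)\approx(e(\tilde u),\Xi)_\om=0 .
\]
By \eqref{block}, the last term of \eqref{chain} is $\approx\frac12((p\otimes p)^{(j)},\cT\Phi'')_\om$. The self-adjointness of $\cT$ completes the proof.
\end{proof}

\subsection{Higher energy identities}
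For $1\le j\le3$ define
\[
\mathcal I_j=\sum_{\substack{1\le a,b,c\le j\\ a+b+c=2j+1}}\big|(S^{(a)},A^{(b)T}A^{(c)})\big|,\qquad
\mathcal J_j=\sum_{i=0}^{j-1}\big|(S^{(i)},A^{(j-i)T}A^{(j)})\big| .
\]
\begin{lemma}\label{energy}
$\displaystyle X_j(t)^2\le C_\Lambda+C\mathcal J_j(t)+C\int_0^t(\mathcal I_j+\Lambda X_j)\,dt'$ on $[0,T_0]$.
\end{lemma}
\begin{proof}
Put $\tau(a,b,c)=(S^{(a)},P^{(b)T}P^{(c)})$, which is symmetric in $b,c$. Use the multiplier $v^{(j+1)}$ in \eqref{weak}, and substitute $h^{-1}e(v^{(j+1)})=G^{(j+1)}-\frac12(P^TP)^{(j+1)}$. The terms $\tau(j,0,j+1)$ cancel, leaving
\begin{multline}\label{id}
\frac12\frac d{dt}\|v^{(j+1)}\|^2+(S^{(j)},G^{(j+1)})-(f^{(j)},v_3^{(j+1)})\\
=\frac12\sum_{i=1}^j\binom{j+1}i\tau(j,i,j+1-i)-\sum_{i=0}^{j-1}\binom ji\tau(i,j-i,j+1).
\end{multline}
We remove the derivatives of order $j+1$ of $P$ by writing, for $1\le i\le j-1$,
\begin{align*}
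\tau(0,j,j+1)&=\tfrac12\tfrac d{dt}\tau(0,j,j)-\tfrac12\tau(1,j,j),\\
\tau(i,j-i,j+1)&=\tfrac d{dt}\tau(i,j-i,j)-\tau(i+1,j-i,j)-\tau(i,j-i+1,j).
\end{align*}
Every remaining $\tau$ has indices at most $3$, with sum at most $7$. Replacing $P$ by $A$ in it costs $\eps$. Indeed, terms with one factor $P-A$ are at most $C_Mh^{1/2}$ by Lemma \ref{red}, and those with two are at most $C_Mh$ by \eqref{prod}. The resulting terms are those of $\mathcal I_j$ and, under $d/dt$, those of $\mathcal J_j$.

Next, $S^{(j)}=\bC_hG^{(j)}+H_j$ with $H_j=\sum_{i=1}^{j-1}\binom{j-1}i\bC_h^{(i)}G^{(j-i)}$. Therefore
\[
(S^{(j)},G^{(j+1)})=\frac d{dt}\big(\tfrac12\bC_hG^{(j)}+H_j,G^{(j)}\big)-\big(\tfrac12\bC_h^{(1)}G^{(j)}+\partial_tH_j,G^{(j)}\big).
\]
By \eqref{prod} and the bound on $\bC_h-\bC$, the first inner product is $\frac12(\bC G^{(j)},G^{(j)})+\eps$, and the second is $\eps$. Now integrate in time. Since $T\le M$, the integral of $\eps$ is again $\eps$. Lemma \ref{red} at $t=0$, with $\Lambda$ in place of $M$, bounds the initial terms by $C_\Lambda$.

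For $j=3$ the multiplier is only in $L^2$, and we justify the computation as follows. The function $V=v^{(3)}\in C(H^1)\cap C^1(L^2)$ solves a linear variational wave equation with flux $\mathbb A\nabla V+H$. Here $\mathbb A=h^{-2}D^2W(\nabla y)\in C^1(L^\infty)$ is symmetric and $H\in C^1(L^2)$. Mollification in time, as in \cite[Ch.~3, \S8]{LM}, gives
\[
\frac d{dt}\Big[\tfrac12\|V_t\|^2+\big(\tfrac12\mathbb A\nabla V+H,\nabla V\big)\Big]=\big(\tfrac12\mathbb A_t\nabla V+H_t,\nabla V\big)+(f^{(3)},\partial_tV_3).
\]
The passage from this identity to the integrated one used above does not involve the equation. It is valid for all functions smooth in $t$, and both of its ends are continuous in the norm of the solution class. Hence it holds for $v$.
\end{proof}

\subsection{Closing the estimates}
\begin{proof}[Proof of Theorem \ref{main}]
Put $Y_j=1+X_0+\dots+X_j$. We bound these quantities in turn, independently of $M$.

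{\em Step 1: the energy.} We have
\[
\frac d{dt}\Big[\tfrac12\|v_t\|^2+h^{-4}(\widehat W(h^2G),1)\Big]=(f,\partial_tv_3).
\]
Since $\|h^2G\|_{L^\infty}\le C_Mh$, the bracket is comparable to $X_0^2$. Thus $\|v\|+Y_0\le C_\Lambda$.

{\em Step 2: the rotations.} Let $1\le j\le3$, and suppose that $\|v\|+Y_{j-1}\le L$ on $[0,T_0]$, with $L\ge\Lambda$. Then $\|v^{(i)}\|+|\Theta^{(i)}|\le C_L$ for $i\le j$. The part of $\frac12A^TA$ having the parity of $e(v_-)$ is $\sym(\Theta^TB)$. Taking that part of $G^{(i)}$, and using Lemma \ref{red} and \eqref{k2}, we find
\[
\kappa_i\le C_L\Big(Y_i+\sum_{k\le i}\|p^{(k)}\|_\om\Big)\le C_L\Big(Y_i+\sum_{k\le i}\kappa_k^{1/2}\Big),\qquad i\le j .
\]
Young's inequality gives the first bound below. The others follow from \eqref{k2} and $\|g\|^2_{L^4(\om)}\le C\|g\|_\om\|g\|_{H^1(\om)}$:
\begin{equation}\label{rot}
\kappa_i\le C_LY_i,\qquad \|p^{(i)}\|_\om\le C_LY_i^{1/2},\qquad \|A^{(i)}\|_{L^4(\om)}\le C_LY_i^{3/4},\qquad i\le j .
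\end{equation}
Also $\|S^{(i)}\|\le CY_i$. In particular, $\mathcal J_j\le C_LY_j^{3/2}$.

{\em Step 3: the first derivative.} Take $j=1$ and $L=C_\Lambda$. The field $\Phi=A_t^TA_t$ is bounded by $C_M$ in $W^{1,4/3}(\om)\subset H^{1/2}(\om)$. Lemma \ref{membrane} gives
\[
\mathcal I_1=|(S_t,\Phi)|\le C\big\||p||p_t|\big\|_\om\|A_t\|_{L^4(\om)}^2+\eps .
\]
For $q\ge4$, H\"older's inequality, \eqref{sob} and \eqref{rot} yield
\[
\big\||p||p_t|\big\|_\om\le\|p\|_{L^q}\|p_t\|_\om^{1-4/q}\|p_t\|_{L^4}^{4/q}\le C_\Lambda\sqrt q\;Y_1^{1/2+1/q}.
\]
Choose $q=4+\log Y_1$. Insert the result in Lemma \ref{energy} and absorb $\mathcal J_1$ by Young's inequality:
\[
Y_1(t)^2\le C_\Lambda+C_\Lambda\int_0^tY_1^2\sqrt{4+\log Y_1}\,dt' .
\]
If $U(t)$ is the right side, then $\frac d{dt}\sqrt{4+\log U}\le C_\Lambda$. Hence $Y_1\le\exp(C_\Lambda)$.

{\em Step 4: the higher derivatives.} Let $j=2$ or $3$, with $L$ as in Step 2. Since $3j>2j+1$, at most two indices in any term of $\mathcal I_j$ equal $j$. Thus \eqref{rot} gives $\mathcal I_j\le C_LY_j^{7/4}$. Lemma \ref{energy} then gives $\sup Y_j^2\le C_L\sup Y_j^{7/4}$, so $Y_j\le C_L$. Applying this twice, and then \eqref{rot} and Lemma \ref{ell}, we obtain
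\begin{equation}\label{final}
\cM\le\exp(\Lambda^{K_1})\quad\text{on }[0,T_0],
\end{equation}
with $K_1\ge1$ depending only on $W,\om,\mathcal O$.

{\em Step 5: continuation.} Put $M=2\exp(\Lambda^{K_1})$, and choose $K\ge K_1$ so that $h\le\exp(-\Lambda^K)$ implies \eqref{hsmall}. Consider the maximal solution given by Theorem \ref{koch}. The function $\cM$ is continuous and $\cM(0)\le R<M$. Since \eqref{bs} implies \eqref{final}, the latter holds throughout the interval of existence. It bounds every $v^{(j)}$ in $H^{4-j}$ for fixed $h$. By Lemma \ref{red}, it also gives $h\|\nabla v\|_{L^\infty}\le C_Mh^{1/2}\le\delta/2$. The solution therefore exists on $[0,T]$.
\end{proof}

\section{The Thin Plate Limit}
\subsection{Strong convergence}
\begin{proof}[Proof of Theorem \ref{conv}]
We drop the superscript $h$. The preceding estimates hold with a fixed $M$. By the uniqueness in Proposition \ref{wp}, we may pass to subsequences.

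{\em Step 1: the deflection.} The fields $p$ and $\Theta$ are bounded in $W^{3,\infty}(0,T;H^1(\om))$. For $j\le3$, \eqref{k1} gives $\|\nabla v_3^{(j)}-p^{(j)}\|=O(h)$. By the Arzel\`a--Ascoli theorem, along a subsequence $\Theta$ converges uniformly, and there is $w\in W^{3,\infty}(0,T;H^2(\om))$ with
\[
p\to\nabla w\ \text{ in }C^2([0,T];L^4(\om)),\qquad \bar v_3\to w\ \text{ in }C^2([0,T];L^2_{\rm loc}(\om)).
\]
Poincar\'e's inequality gives $\|\partial_t^j(v_3-w)\|_{H^1}\to0$ uniformly in $t$, for $j\le2$. In particular $w$ has the data $(w_0,w_1)$. Since $v_-'$ is odd in $x_3$, we have $\|v_-'\|=O(h)$, and so $\|v-\varrho-we_3\|\to0$.

{\em Step 2: the weak limit of the stress.} Fix $t$. Put $\xi=x_3/h$ and extend $S$ and $G$ by zero to $\om\times(-\frac12,\frac12)$. Let $S_*$ and $G_*$ be weak $L^2$ limits along a further subsequence. By Lemma \ref{red}, $S_*=\bC G_*$.

Testing \eqref{weak}, $j=0$, with $h^2\zeta(x',x_3/h)$ gives $\int S_*e_3\cdot\partial_\xi\zeta=0$ for all $\zeta$ smooth up to the boundary. Thus $S_*e_3=0$, and $S_*=\bC_2G_*''$. Next, $\partial_\xi(h^{-1}e(v))''$ is the planar symmetric gradient of $\partial_3v'$, and $\partial_3v'\to-\nabla w$. Since $A$ is independent of $\xi$, we get $\partial_\xi G_*''=-\nabla^2w$. Finally, Lemma \ref{membrane} gives $\int S_*\,d\xi=N(w)$. Hence
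\[
S_*=N(w)-\xi\,\bC_2\nabla^2w=S[w].
\]

{\em Step 3: the equation.} For $z\in C^\infty(\overline\om)$, take $\varphi=(-x_3\nabla z,z)$. Then $h^{-1}e(\varphi)=-\xi\nabla^2z$. Also $P^T\nabla\varphi$ converges in $L^2$ to a field whose in-plane block is $\nabla w\otimes\nabla z$. The limit of \eqref{weak} is therefore \eqref{vk}.

{\em Step 4: convergence of the stress.} Write $N=N(w)$. Testing with $v-\varrho$, whose gradient is $B+(P-A)$, gives
\[
(S,G)=(fe_3-v_{tt},v-\varrho)-(S,A^TB)+\tfrac12(S,A^TA)+o(1).
\]
By \eqref{block} and $(A^TB)''=p\otimes p$, the right side tends to $(f-w_{tt},w)_\om-\frac12(N,\nabla w\otimes\nabla w)_\om$. By \eqref{vk} with $z=w$, and by \eqref{T}, this equals
\[
\tfrac1{12}(\bC_2\nabla^2w,\nabla^2w)_\om+(N,\bC_2^{-1}N)_\om=\int S_*:\bC^{-1}S_*\,dx'd\xi .
\]
Since $(S,G)=(S,\bC^{-1}S)+o(1)$, the convergence of $S$ is strong for each $t$. It is uniform in $t$, because $S$ and $S[w]$ are Lipschitz in time with values in $L^2$, uniformly in $h$.
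\end{proof}

\subsection{Attaining a given plate motion}
We produce prepared data by driving the plate from rest with a suitable load.

\begin{proof}[Proof of Theorem \ref{all}]
Approximate the data of $w$ in $H^2\times L^2$ by finite sums $(w_0^n,w_1^n)$ of eigenfunctions of the form $(\bC_2\nabla^2\cdot,\nabla^2\cdot)_\om$ on $H^2(\om)$. These are smooth on $\overline\om$ by elliptic regularity. Let $\chi(t)$ be smooth, equal to $0$ near $-1$ and to $1$ near $0$. By \eqref{Q} below, $\chi(t)(w_0^n+tw_1^n)$ solves \eqref{vk} on $[-1,0]$ with some load in $L^1(-1,0;L^2(\om))$.

Continue that load by $f$ on $[0,T]$. Approximate the result in $L^1(-1,T;L^2)$ by $f^n\in C^\infty([-1,T]\times\overline\om)$ that vanishes near $t=-1$ and equals $f$ on $[0,T]$. Let $w^n$ solve \eqref{vk} with load $f^n$ and zero data at $t=-1$. If the approximations are close enough, Proposition \ref{wp} gives $(w^n,w^n_t)\to(w,w_t)$ in $C([0,T];H^2\times L^2)$.

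Zero data at $t=-1$ are prepared for the load $f^n$. Theorems \ref{main} and \ref{conv} thus give numbers $h_n\downarrow0$ and, for $h\le h_n$, classical solutions $v^{h,n}$ on $[-1,T]$ with $\mathcal D_h(v^{h,n},w^n)\le1/n$. For $h_{n+1}<h\le h_n$, let $v^h$ be the restriction of $v^{h,n}$ to $[0,T]$.
\end{proof}

\section{Appendix: Well-posedness of the two models}
By Korn's inequality on the cells, there is $\delta>0$, independent of $h$, such that the form $(D^2W(F)\nabla\varphi,\nabla\varphi)$ satisfies G\aa rding's inequality on $H^1(\Om_h)$ whenever $\|F-I\|_{L^\infty}\le\delta$. We may then use the following case of Koch's theorem \cite{Ko}; see \cite{AMM1} for the periodic slab.

\begin{theorem}[\cite{Ko}]\label{koch}
Fix $h$ and $f\in C^\infty([0,T]\times\overline\om)$. For compatible data, \eqref{3d} has a unique classical solution on a maximal subinterval of $[0,T]$. If $\sum_{j\le4}\|v^{(j)}\|_{H^{4-j}}$ is bounded and $h\|\nabla v\|_{L^\infty}\le\delta/2$ on that interval, then it is all of $[0,T]$.
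\end{theorem}

The next statement is essentially known \cite{FHLT,BC,CL}. We include a proof that covers anisotropic materials and our boundary conditions.

\begin{proposition}\label{wp}
For $(w_0,w_1,f)\in H^2(\om)\times L^2(\om)\times L^1(0,T;L^2(\om))$, equation \eqref{vk} has a unique finite energy solution. The map $(w_0,w_1,f)\mapsto(w,w_t)$ is continuous into $C([0,T];H^2\times L^2)$.
\end{proposition}
\begin{proof}
The map $N$ takes weakly convergent sequences in $H^2$ to strongly convergent ones in $L^2$. Galerkin's method therefore gives a solution with $\mathcal E(t)\le\mathcal E(0)+\int_0^t(f,w_t)_\om$, where
\[
\mathcal E=\tfrac12\|w_t\|_\om^2+\tfrac1{24}(\bC_2\nabla^2w,\nabla^2w)_\om+\tfrac12(N(w),\bC_2^{-1}N(w))_\om .
\]
For $z_1,\dots,z_4\in H^2$, put $N_{12}=\frac12\cT\sym(\nabla z_1\otimes\nabla z_2)$. Taking $\tilde\psi=z_4\nabla z_3$ in \eqref{T} gives
\begin{equation}\label{Q}
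\mathcal Q(z_1,z_2,z_3,z_4):=(N_{12},\nabla z_3\otimes\nabla z_4)_\om=-(N_{12}:\nabla^2z_3,z_4)_\om .
\end{equation}
Two applications of \eqref{sob}, with the $W^{1,r}$ bound for $\cT$, give $\|N_{12}\|_{L^q}\le Cq\|z_1\|_{H^2}\|z_2\|_{H^2}$ for $q\ge4$. Hence $|\mathcal Q|\le C'q\|z_4\|_\om^{1-2/q}$ on bounded subsets of $H^2\subset L^\infty$. By the symmetries of $\mathcal Q$, any argument may play the role of $z_4$.

If $z$ is the difference of two solutions with the same data, their nonlinear terms thus differ by at most $C'q\|z\|_\om^{1-2/q}$ in $(H^2)'$. Duhamel's formula for the linear plate equation, with $q=4+|\log\|z\|_\om|$, gives
\[
\|z(t)\|_\om\le C'\int_0^t\|z\|_\om\big(4+\big|\log\|z\|_\om\big|\big)\,dt' .
\]
Osgood's lemma yields $z=0$.

Uniqueness and time reversal turn the energy inequality into an identity, which makes $(w,w_t)$ strongly continuous. Suppose finally that the data and loads converge and that $t_n\to t$. Compactness and uniqueness give $(w^n,w^n_t)(t_n)\rightharpoonup(w,w_t)(t)$. The energies converge by the identity, so the convergence is strong.
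\end{proof}

\end{document}
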